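\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathbf e}\newcommand{\p}{\partial}
\newcommand{\PTD}{\mathcal D\theta}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}
\title[Teichm\"uller curves and the theta divisor]{Teichm\"uller curves via the
self-intersection of the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller and Zagier showed that the genus two Teichm\"uller curves $W_D$ are cut out by
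a Hilbert modular form of weight $(3,9)$, a product of derivatives of the six odd theta
functions. We give a short proof, valid for every non-square discriminant.

In Part I a single intersection number on an abelian surface identifies the vanishing
locus, keeps it away from the reducible locus, and shows that it is transversal to the
first foliation.

In Part II one application of Stokes' theorem shows that this locus is uniformized by
graphs, and hence is geodesic. Neither part uses flat surfaces, the classification of
cusps, or intersection theory on the Hilbert modular surface.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

Algebraic curves in a moduli space of Riemann surfaces are seldom geodesic for the
Teichm\"uller metric. In genus two, an infinite series of such curves was found by
Calta~\cite{Ca04} and McMullen~\cite{McM03}. They make up the loci $W_D$ of curves whose
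Jacobian has real multiplication by the order of discriminant~$D$ and whose first
eigenform has a double zero. Bainbridge~\cite{Ba07} proved that $W_D$ is the divisor of
some modular form of weight $(3,9)$ on the Hilbert modular surface~$X_D$. M\"oller and
Zagier~\cite{MZ} wrote this form down: it is the product $\PTD$ of the derivatives of the
six odd theta functions in the second eigendirection. They then recovered the geodesic
property from this equation alone.

This note gives short proofs of both results, one in each of its two parts. Throughout,
$D$ is a positive non-square discriminant, not necessarily fundamental.

\medskip
{\bf The vanishing locus via an intersection number.} The main result is Theorem~9.1
of~\cite{MZ}, together with the transversality and disjointness statements of
Theorems~12.1 and~12.2 there.
\begin{itemize}
\item The function $\PTD$ is a modular form of weight $(3,9)$ whose vanishing locus is
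exactly~$W_D$. It has no zeros on the reducible locus, and $\p\PTD/\p z_2$ has no zeros
on~$W_D$ (Theorem~\ref{thm:main}).
\end{itemize}
Two steps are already short in~\cite{MZ}, and we keep them: the modularity, and the
observation that on a smooth theta divisor the eigenform and the theta derivative have
the same zeros. The rest is harder. Zeros on the reducible locus are excluded there in
one of three ways. The first quotes Bainbridge's theorem. The second classifies the cusps
of the vanishing locus by ``multiminimizers'' and compares the orders of vanishing there
with an intersection number on a compactification of~$X_D$, using the formula for
$\zeta_K(-1)$. The third splits the reducible locus into modular curves and factors the
theta derivatives on each of them into Jacobi theta functions. Transversality is proved
by the second method. The last two methods are carried out for fundamental discriminants.

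We replace all of this by one count. The theta divisor has self-intersection~$2$ and the
eigendirection is irrational, so the derivative of a theta function in that direction has
exactly two zeros on the theta divisor. If the theta function is odd, its derivative is
even, and a zero at the origin uses up both. Nothing is left over for a node of the
divisor, for a second vanishing factor of~$\PTD$, or for a vanishing third derivative.

The ingredients of this count are classical, and it is well known that an eigenform of
non-square discriminant cannot vanish on an elliptic factor. Analogous modular forms for
the Prym and Gothic curves were constructed by M\"oller~\cite{Mo14} and by M\"oller and
Torres-Teigell~\cite{MT}. As far as we recall, those papers already bound multiplicities
by playing the heat equation off against the zeros of the eigenform, and we claim no
priority for that device.

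\medskip
{\bf The modular embedding via a residue.} McMullen's proof that $W_D$ is geodesic uses
the action of ${\rm SL}(2,\RR)$ on flat surfaces. The proof in~\cite{MZ} avoids this
action, but relies on the Hodge-theoretic criterion of~\cite{Mo06} and a local
calculation at the cusps. We instead bound the slope of the vanishing locus by computing
a residue on the theta divisor.
\begin{itemize}
\item The zero set of $\PTD$ in $\HH^2$ is a disjoint union of graphs of holomorphic maps
$\varphi\colon\HH\to\HH$ (Theorem~\ref{thm:graphs}).
\item Its image $W_D$ is a non-empty finite union of Teichm\"uller curves
(Theorem~\ref{thm:geodesic}).
\end{itemize}
The residue calculation is a theta function version of the variational formula of Ahlfors
and Rauch (see~\cite{Ah60}). The relation between graphs and geodesics, through the
Kobayashi metric, is taken from~\cite{McM03} and~\cite{Mo06}.

The number of components of $W_D$ is two if $D\equiv1\pmod 8$ and one otherwise. This is
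a separate theorem of McMullen~\cite{McM05}, which is also quoted without proof
in~\cite{MZ}. We neither use it nor reprove it.

\part*{Part I: The vanishing locus via an intersection number}

\section{Theta functions in eigencoordinates}\label{sec:theta}

This section fixes the notation and states the two textbook results used in Part~I.

\subsection{The Hilbert modular surface and its theta functions}
Let $K=\QQ(\sqrt D)\subset\RR$, with conjugation~$\sigma$. Let $\cO$ be the order of
discriminant~$D$ and $\cO^\vee=\cO/\sqrt D$ its dual for the trace form. We regard
$a\in K$ as the vector $(a_1,a_2)=(a,a^\sigma)$ of~$\CC^2$. Vectors are multiplied and
divided componentwise, $\tr$ denotes the sum of the components, and $\e(x)=e^{2\pi ix}$.
The Hilbert modular group
\[
\Gamma={\rm SL}(\cO^\vee\oplus\cO)=\bigl\{\sm abcd\in{\rm SL}(2,K)\;:\;
a,d\in\cO,\ b\in\cO^\vee,\ c\in\sqrt D\,\cO\bigr\}
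\]
acts on $z=(z_1,z_2)\in\HH^2$ by $\gamma z=(az+b)/(cz+d)$, with quotient~$X_D$. The point
$z$ represents the principally polarized abelian surface
\[
A_z=\CC^2/\Lambda_z,\qquad \Lambda_z=\cO z+\cO^\vee,
\]
on which $\cO$ acts by multiplication. If $u=(u_1,u_2)$ is the coordinate on~$\CC^2$, the
first and second eigenforms are $du_1$ and~$du_2$. We write $\p_j=\p/\p u_j$.

For a characteristic $m=(\mu,\nu)\in\frac12\cO\times\frac12\cO^\vee$ put
\[
\theta_m(u,z)=\sum_{x\in\cO+\mu}\e\Bigl(\tr\bigl(\tfrac12x^2z+x(u+\nu)\bigr)\Bigr).
\]
Up to sign this depends only on $m$ modulo $\cO\times\cO^\vee$, and we fix
representatives of the sixteen classes. As a function of~$u$, it is even or odd according
to the parity of $4\tr(\mu\nu)$, and six classes are odd. For
$(a,b)\in\frac12\cO\times\frac12\cO^\vee$, shifting the summation index gives
\begin{equation}\label{eq:shift}
\theta_m(u+az+b,z)=\kappa\,\e\bigl(-\tr(au)\bigr)\,\theta_{m+(a,b)}(u,z),
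\end{equation}
with $\kappa\ne0$ independent of~$u$. Termwise differentiation gives the heat equations
\begin{equation}\label{eq:heat}
\p_j^2\theta_m=4\pi i\,\frac{\p\theta_m}{\p z_j}\qquad(j=1,2).
\end{equation}

\subsection{Two classical facts}\label{sub:facts}
Choose a $\ZZ$-basis $\omega_1,\omega_2$ of~$\cO$ and let $B$ be the real matrix with
rows $(\omega_k,\omega_k^\sigma)$. Write $\hat w=\diag(w_1,w_2)$ for $w\in\CC^2$. The
substitution
\begin{equation}\label{eq:siegel}
v=Bu,\qquad Z=\psi(z)=B\hat zB^T
\end{equation}
takes $\Lambda_z$ to $Z\ZZ^2+\ZZ^2$, and takes the $\theta_m$ to the usual genus two
theta functions $\Theta_m(v,Z)$ with half-integral characteristics. The following facts
hold for every $Z$ in the Siegel half-space, and do not involve real multiplication.

\smallskip
{\bf (A) The theta divisor} (\cite{BL}, \S3.6, \S11.2 and Corollary~11.8.2). The zero
divisor $C$ of $\Theta_m$ on the abelian surface is reduced and has self-intersection
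number~$2$. Either $C$ is a smooth curve of genus two and the inclusion identifies the
polarized surface with its Jacobian, or $C$ consists of two elliptic curves meeting in a
node and the polarized surface is their product. In the second case it is not the
Jacobian of a smooth curve.

\smallskip
{\bf (B) The transformation formula} (\cite{Ig72}, Chapter~V, or \cite{BL}, \S8.6). For
each $M=\sm**RS\in{\rm Sp}(4,\ZZ)$ there is a parity-preserving permutation
$m\mapsto m^*$ of the sixteen characteristics such that, with $N=RZ+S$,
\[
\Theta_{m^*}(N^{-T}v,MZ)=\zeta\,\sqrt{\det N}\;
\e\bigl(\tfrac12v^TN^{-1}Rv\bigr)\,\Theta_m(v,Z).
\]
Here $\zeta$ is an eighth root of unity, depending only on $M$, $m$ and the branch of the
square root.

\section{The theta derivatives cut out $W_D$}\label{sec:main}

The {\em reducible locus} $P_D\subset X_D$ is the set of points where the theta divisor
is singular. The {\em Weierstrass curve} $W_D\subset X_D$ is the set of points where it
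is smooth and the restriction of $du_1$ to it has a double zero. Neither condition
depends on~$m$, because by~\eqref{eq:shift} the sixteen divisors are translates of each
other. Following~\cite{MZ}, put
\[
\PTD(z)=\prod_{m\ {\rm odd}}\p_2\theta_m(0,z).
\]

\begin{Thm}\label{thm:main}
Let $D$ be any positive non-square discriminant.
\begin{itemize}
\item[(i)] The function $\PTD$ is a modular form of weight $(3,9)$, with a character, for
the full group~$\Gamma$.
\item[(ii)] Its vanishing locus in $X_D$ is exactly~$W_D$. In particular, it is disjoint
from~$P_D$.
\item[(iii)] At every zero of $\PTD$ we have $\p\PTD/\p z_2\ne0$. Thus the zero divisor
in $\HH^2$ is reduced, smooth, and transversal to the foliation $z_1={\rm const}$.
\end{itemize}
\end{Thm}

\subsection{Counting zeros on the theta divisor}\label{sub:count}
Fix $z\in\HH^2$ and an odd characteristic~$m$. Write $\theta(u)=\theta_m(u,z)$, and let
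$C\subset A_z$ be its zero divisor. Along $C$ we have
\begin{equation}\label{eq:tangent}
\p_1\theta\,du_1+\p_2\theta\,du_2=0.
\end{equation}
For $\lambda=az+b\in\Lambda_z$, equation~\eqref{eq:shift} reads
$\theta(u+\lambda)=E(u)\theta(u)$, where $E$ is a constant multiple of $\e(-\tr(au))$.
These factors $E$ define the line bundle $L$ of the divisor~$C$. Differentiating, we find
\begin{equation}\label{eq:first}
\p_j\theta(u+\lambda)=E(u)\,\p_j\theta(u)\qquad\text{whenever }\theta(u)=0.
\end{equation}
So $\p_2\theta$ restricts to a holomorphic section $s$ of~$L|_C$.

\begin{Lemma}\label{lem:two}
The section $s$ has exactly two zeros, counted with multiplicity on the components
of~$C$. If $C$ is smooth, then $s$ and $du_1|_C$ have the same divisor.
\end{Lemma}

\begin{proof}
By (A), the degree of $L|_C$ is~$2$. For the first claim it therefore suffices to show
that $s$ does not vanish identically on a component $C'$ of~$C$. Suppose that it does.
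Since $C$ is reduced, $\p_1\theta$ is then generically non-zero on~$C'$,
and~\eqref{eq:tangent} gives $du_1|_{C'}=0$. The period of $(du_1,du_2)$ along any loop
in $C'$ is thus a vector $az+b\in\Lambda_z$ with $a_1z_1+b_1=0$. As $z_1\notin\RR$, this
forces $a=b=0$ in the field~$K$. Hence $du_2|_{C'}$ has no periods, and it vanishes as
well. This is absurd, because $C'$ is a curve in~$A_z$.

If $C$ is smooth, the vectors $(du_1,du_2)$ and $(\p_2\theta,-\p_1\theta)$ vanish nowhere
on it, and they are proportional by~\eqref{eq:tangent}. Their first components therefore
vanish to the same order at each point.
\end{proof}

\begin{Prop}\label{prop:key}
Suppose that $\p_2\theta(0)=0$. Then $C$ is smooth, both $s$ and $du_1|_C$ have a double
zero at the origin and no other zero, and $\p_2^3\theta(0)\ne0$.
\end{Prop}

\begin{proof}
The odd function $\theta$ vanishes to odd order at the origin, and $C$ has at worst a
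node. So the origin is a smooth point of~$C$. The even function $\p_2\theta$ vanishes
there to order at least two. By Lemma~\ref{lem:two}, the order of $s$ at the origin is
exactly two, and $s$ has no other zero. A node of $C$ would be such a zero, so $C$ is
smooth. The statement about $du_1$ now follows from the lemma.

In particular, $t=u_2$ is a local coordinate on $C$ at the origin, and on $C$ we have
\begin{equation}\label{eq:local}
u_1=O(t^3),\qquad \p_2\theta=\tfrac12\,\p_2^3\theta(0)\,t^2+O(t^3).
\end{equation}
Since the order of $s$ is exactly two, $\p_2^3\theta(0)\ne0$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
{\em Part} (ii). If $\PTD(z)=0$, apply Proposition~\ref{prop:key} to a vanishing factor.
It shows that $z$ represents a point of~$W_D$.

Conversely, suppose that $C$ is smooth and that $du_1$ has a double zero at $p\in C$. By
Lemma~\ref{lem:two}, $p$ is the only common zero of $\theta$ and $\p_2\theta$ on~$A_z$.
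The set of common zeros is invariant under $u\mapsto-u$, so $p=-p$. Hence $p=az+b$ with
$(a,b)\in\frac12\cO\times\frac12\cO^\vee$. Put $m'=m+(a,b)$. By~\eqref{eq:shift}, the
function $\theta_{m'}$ vanishes at the origin, and its gradient there is a non-zero
multiple of the gradient of $\theta$ at~$p$. This gradient is non-zero, so $\theta_{m'}$
is not even and must be odd. Its second component is zero, so $\PTD(z)=0$.

\smallskip
{\em Part} (iii). Suppose that the factor of $\PTD$ indexed by $m$ vanishes at~$z$. If
the factor indexed by $m+(a,b)$ also vanishes, then $az+b$ is a zero of~$s$
by~\eqref{eq:shift}. Proposition~\ref{prop:key} then gives $az+b\in\Lambda_z$, so the two
factors are the same. Thus exactly one factor vanishes. By~\eqref{eq:heat} its
$z_2$-derivative is $\p_2^3\theta(0)/4\pi i$, which is non-zero by the same proposition.

\smallskip
{\em Part} (i). For $\gamma=\sm abcd\in\Gamma$ consider the symplectic matrix
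\[
M=\begin{pmatrix}B&0\\0&B^{-T}\end{pmatrix}
\begin{pmatrix}\hat a&\hat b\\ \hat c&\hat d\end{pmatrix}
\begin{pmatrix}B^{-1}&0\\0&B^T\end{pmatrix}.
\]
If $\omega_1^*,\omega_2^*$ is the dual basis of~$\cO^\vee$, the four blocks of $M$ have
the entries $\tr(a\omega_k\omega_l^*)$, $\tr(b\omega_k\omega_l)$,
$\tr(c\omega_k^*\omega_l^*)$ and $\tr(d\omega_k^*\omega_l)$, all of which are integers.
Put $J=cz+d\in\CC^2$. Then $M\psi(z)=\psi(\gamma z)$ and $N=B^{-T}\hat JB^T$, so that (B)
becomes
\[
\theta_{m^*}(u/J,\gamma z)=\zeta\,\sqrt{J_1J_2}\;\e\bigl(Q(u)\bigr)\,\theta_m(u,z)
\]
with a quadratic form~$Q$. Applying $\p_2$ at $u=0$ gives
\[
(\p_2\theta_{m^*})(0,\gamma z)=\zeta\,\sqrt{J_1J_2}\;J_2\;\p_2\theta_m(0,z).
\]
The product over the six odd characteristics is
$\PTD(\gamma z)=\chi(\gamma)J_1^3J_2^9\,\PTD(z)$, with $\chi(\gamma)^8=1$. Since
$J_1^3J_2^9$ is a cocycle, and $\PTD\not\equiv0$ by~(iii), the function $\chi$ is a
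character. \qed

\part*{Part II: The modular embedding via a residue}

Part I determined the divisor of~$\PTD$. We now show, again from the theta function, that
its components are Teichm\"uller curves. Let $V\subset\HH^2$ denote the zero set
of~$\PTD$, and write $y_j=\im z_j$.

\section{The vanishing locus consists of graphs}\label{sec:graphs}

By Theorem~\ref{thm:main}\,(iii), the curve $V$ is locally a graph over the first factor.
The same is true globally.

\begin{Thm}\label{thm:graphs}
Every connected component of $V$ is the graph of a holomorphic map
$\varphi\colon\HH\to\HH$.
\end{Thm}

What has to be excluded is that $z_2$ leaves every compact set while $z_1$ moves a finite
distance. The following estimate does this.

\begin{Lemma}\label{lem:slope}
On $V$ we have $|dz_2|/y_2\le|dz_1|/y_1$.
\end{Lemma}

\begin{proof}
Let $z\in V$ and use the notation of \S\ref{sub:count}, with $\theta$ chosen so that
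$\p_2\theta(0)=0$. By~\eqref{eq:heat}, the tangent line to $V$ at~$z$ has the equation
\[
r_1\,\frac{dz_1}{y_1}+r_2\,\frac{dz_2}{y_2}=0,\qquad\text{where}\quad
r_j=2y_j\,\frac{\p_j^2\p_2\theta(0)}{\p_2^3\theta(0)}.
\]
Here $r_2=2y_2\ne0$, and we must prove that $|r_1|\le|r_2|$. We will exhibit $r_j$ as the
residue of
\[
\alpha_j=\frac{y_j\,\p_j^2\theta+4\pi i\,\im(u_j)\,\p_j\theta}{\p_2\theta}\;du_2.
\]

Let $\lambda=az+b\in\Lambda_z$. Differentiating $\theta(u+\lambda)=E(u)\theta(u)$ twice
at a zero of~$\theta$ gives
\[
\p_j^2\theta(u+\lambda)=E(u)\bigl(\p_j^2\theta(u)-4\pi i\,a_j\,\p_j\theta(u)\bigr).
\]
Under the same translation, $\im(u_j)$ increases by~$a_jy_j$. Together
with~\eqref{eq:first}, this shows that the numerator and the denominator of $\alpha_j$
are both multiplied by~$E(u)$. By Proposition~\ref{prop:key}, $\alpha_j$ is therefore a
smooth $(1,0)$-form on $C\smallsetminus\{0\}$.

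Near the origin we use~\eqref{eq:local}. For both values of $j$ it gives
$\im(u_j)\,\p_j\theta=O(|t|^3)$. It also gives
$\p_j^2\theta=\p_j^2\p_2\theta(0)\,t+O(t^3)$, because $\p_j^2\theta$ is odd. Hence
\[
\alpha_j=\bigl(r_j/t+O(1)\bigr)\,dt.
\]
The only non-holomorphic ingredient of $\alpha_j$ is $\im(u_j)$, so
\[
d\alpha_j=2\pi\,\frac{\p_j\theta}{\p_2\theta}\;du_2\wedge d\bar u_j.
\]
Thus $d\alpha_2=2\pi\,du_2\wedge d\bar u_2$ is a constant multiple of a non-negative
form, and by~\eqref{eq:tangent} the densities $|d\alpha_1|$ and $|d\alpha_2|$ are equal.
In particular both are integrable. Stokes' theorem on the complement of a shrinking disc
about the origin gives $\int_Cd\alpha_j=-2\pi i\,r_j$. Therefore
\[
2\pi|r_1|\;\le\;\int_C|d\alpha_1|\;=\;\int_C|d\alpha_2|\;=\;2\pi|r_2|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
A component $V_0$ of $V$ is a closed submanifold of~$\HH^2$, so it is complete for the
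metric $|dz_1|^2/y_1^2+|dz_2|^2/y_2^2$. By Lemma~\ref{lem:slope}, it is also complete for
the metric $|dz_1|^2/y_1^2$. For this metric the projection $z_1\colon V_0\to\HH$ is a
local isometry with complete source, and hence a covering map. Since $\HH$ is simply
connected, the projection is biholomorphic.
\end{proof}

An element $\gamma\in\Gamma$ that stabilizes the graph of $\varphi$ satisfies
$\varphi\circ\gamma=\gamma^\sigma\circ\varphi$. So the maps $\varphi$ are the modular
embeddings studied in~\cite{MZ}.

\section{The graphs are Teichm\"uller geodesics}\label{sec:geodesic}

A {\em Teichm\"uller curve} in $\cM_2$ is an algebraic curve that is the image of a
holomorphic isometric embedding of $\HH$ into the Teichm\"uller space~$\cT_2$. We use
Royden's theorem~\cite{Ro71} that the Teichm\"uller metric is the Kobayashi metric. With
the hyperbolic metric normalized accordingly, it implies that holomorphic maps
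$\HH\to\cT_2$ and $\cT_2\to\HH$ do not increase distances.

\begin{Thm}\label{thm:geodesic}
The locus $W_D$ is a non-empty algebraic curve in~$X_D$, and each of its finitely many
components maps onto a Teichm\"uller curve in~$\cM_2$.
\end{Thm}

\begin{proof}
If $\PTD$ had no zeros, then $(\PTD)^{-8}$ would be a non-zero holomorphic Hilbert
modular form of negative weights, and there is none (\cite{vG}, Chapter~I). So $W_D$ is a
non-empty closed analytic curve in~$X_D$. The surface $X_D$ is the complement of a finite
set in a projective surface (\cite{vG}, Chapter~II). Analytic curves extend across
isolated points by the Remmert--Stein theorem, and closed analytic subsets of projective
space are algebraic by Chow's theorem (\cite{GR}, Chapter~9). Hence $W_D$ is algebraic,
and so is its image under the finite morphism $X_D\smallsetminus P_D\to\cM_2$.

By Theorem~\ref{thm:graphs}, each component of $W_D$ is the image of a graph
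$\tau\mapsto(\tau,\varphi(\tau))$. By Theorem~\ref{thm:main}\,(ii), the theta divisors
over this graph form a holomorphic family of smooth curves of genus two. The base is
simply connected, so a marking of one fiber determines a holomorphic map
$f\colon\HH\to\cT_2$. We choose the marking so that the period matrix of $f(\tau)$ is
$\psi(\tau,\varphi(\tau))$, as (A) allows.

For an arbitrary point of $\cT_2$ with period matrix~$Z$, the upper left entry of
$B^{-1}ZB^{-T}$ lies in~$\HH$, because $B$ is real and $\im Z$ is positive definite. This
defines a holomorphic map $g\colon\cT_2\to\HH$, and $g\circ f={\rm id}$
by~\eqref{eq:siegel}. Since neither $f$ nor $g$ increases distances, $f$ is an isometric
embedding.
\end{proof}

\end{document}
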